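\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\Fi}{\mathcal F^{-1}}

\begin{document}

\thispagestyle{empty}

\begin{center}\sf
{\Large A short proof of the $L^p$-$L^q$ decay estimates}\vskip.2cm
{\Large for dissipative linear hyperbolic systems in 1D}\vskip.25cm
Claude. Autonomous unpublished manuscript
\end{center}
\vskip.5cm

\begin{quote}\footnotesize
{\sf Abstract.}
Mascia and Nguyen estimated, for all $1\le q\le p\le\infty$, the $L^p$ distance between a solution of the partially dissipative system
\[
\partial_tu+A\partial_xu+Bu=0
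\]
with datum in $L^q$ and a sum of diffusion waves and exponentially decaying waves. We give a short, self-contained proof of their theorem. An exact formula for the fundamental solution exhibits the error as a Taylor remainder, and two integrations by parts then settle all exponents at once. We also correct their companion result on the increased decay rate.
\end{quote}

\tableofcontents

\section{Introduction}

Let $A$ and $B$ be real $n\times n$ matrices. We study the behavior for large $t$ of the solution to
\begin{equation}\label{eq:system}
\partial_tu+A\partial_xu+Bu=0,\qquad u(x,0)=u_0(x),\qquad x\in\R.
\end{equation}
Such problems describe small perturbations of an equilibrium of a hyperbolic system with relaxation \cite{Liu}.

Decay in $L^2$ for symmetric systems goes back to Shizuta and Kawashima \cite{SK}. For symmetrizable systems, Zeng \cite{Zeng} and Bianchini, Hanouzet and Natalini \cite{BHN}, building on \cite{LZ}, split the fundamental solution into heat kernels, damped Dirac masses and a remainder; see \cite{MZ} for relaxation shocks. Marcati and Nishihara \cite{MaNi} obtained $L^p$-$L^q$ estimates for the damped wave equation. The general result, which needs no symmetrizer and allows multiple characteristic speeds, is due to Mascia and Nguyen \cite{MN}. In several dimensions, and when $0$ is a simple eigenvalue of $B$, there are related results by Wirth \cite{Wirth} and Nguyen \cite{Nguyen}, in which the high-frequency part of the error is measured in $L^2$.

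The hypotheses of \cite{MN} are the following.

\smallskip
{\bf Condition A.} {\sl [Hyperbolicity]} {\it $\R^n$ has a basis of eigenvectors of $A$.}

\smallskip
{\bf Condition B.} {\sl [Partial dissipativity]} {\it One has $\mathbb C^n=\ker B\oplus\ran B$ with $m:=\dim\ker B\ge1$, and the nonzero eigenvalues of $B$ have positive real part.}

\smallskip
We write $P$ for the projection onto $\ker B$ along $\ran B$, and put $C:=PAP$.

\smallskip
{\bf Condition C.} {\sl [Reduced hyperbolicity]} {\it The restriction of $C$ to $\ker B$ is diagonalizable and has real spectrum.}

\smallskip
{\bf Condition D.} {\sl [Uniform dissipativity]} {\it For some $\theta>0$ and all real $\xi\ne0$, each eigenvalue $\mu$ of $B+i\xi A$ satisfies $\re\mu\ge\theta\xi^2/(1+\xi^2)$.}

\smallskip
We first define the diffusion waves. Let $c_j$ be the distinct eigenvalues of $C|_{\ker B}$, and let $P_j$ be their eigenprojections, extended by zero on $\ran B$. Let $S$ vanish on $\ker B$ and invert $B$ on $\ran B$, so that $SB=I-P$. With $D_j:=P_jASA|_{\ran P_j}$, set $U:=\sum_jU_j$, where $U_j$ takes values in $\ran P_j$ and solves
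\begin{equation}\label{eq:U}
\partial_tU_j+c_j\partial_xU_j=D_j\partial_{xx}U_j,\qquad U_j(\cdot,0)=P_ju_0.
\end{equation}

For the exponentially decaying waves, let $\alpha_k$ be the distinct eigenvalues of $A$ and $\Pi_k$ their eigenprojections. With $B_k:=\Pi_kB|_{\ran\Pi_k}$, set $V:=\sum_kV_k$, where $V_k$ takes values in $\ran\Pi_k$ and solves
\begin{equation}\label{eq:V}
\partial_tV_k+\alpha_k\partial_xV_k+B_kV_k=0,\qquad V_k(\cdot,0)=\Pi_ku_0.
\end{equation}
These are exactly the profiles of \cite{MN}; the notations are compared in the Appendix. We prove the following, which is \cite[Theorem 1.1]{MN}. (The bound on $V$ is stated there for $q=2$.)

\begin{theorem}[$L^p$-$L^q$]\label{thm:main}
Assume {\bf A}, {\bf B}, {\bf C} and {\bf D}. There is $\delta>0$ such that, for all $1\le q\le p\le\infty$, $u_0\in L^q(\R)$ and $t\ge1$,
\begin{equation}\label{eq:main}
\|u-U-V\|_{L^p}\lesssim t^{-\frac12(\frac1q-\frac1p)-\frac12}\|u_0\|_{L^q}
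\end{equation}
and
\begin{equation}\label{eq:profiles}
\|U\|_{L^p}\lesssim t^{-\frac12(\frac1q-\frac1p)}\|u_0\|_{L^q},
\qquad \|V\|_{L^q}\lesssim e^{-\delta t}\|u_0\|_{L^q}.
\end{equation}
\end{theorem}

The proof in \cite{MN} expands groups of eigenvalues together with their projections and nilpotent parts. It derives separate $L^1\to L^\infty$ and $L^r\to L^r$ bounds, using several complex paths of integration chosen according to the size of $x/t$, and then interpolates.

Our proof treats $\xi$ and $t\xi^2$ as independent variables at low frequency, and likewise $1/\xi$ and $t$ at high frequency. It rests on the identity
\begin{equation}\label{eq:key}
e^{-t(B+i\xi A)}=\sum_je^{-ic_j\xi t}a_j(\xi,t\xi^2)+\sum_ke^{-i\alpha_k\xi t}b_k(1/\xi,t)+g(\xi,t),
\end{equation}
where $a_j$, $b_k$, $g$ are smooth, compactly supported in the first variable and exponentially decaying in the second. \emph{The symbols of $U$ and $V$ are the two sums in \eqref{eq:key} with the first variable set to zero.} Apart from $g$, the error therefore consists of first-order Taylor remainders, and two integrations by parts on the real line bound its kernel at every point. No Jordan decomposition of $D_j$ or $B_k$, exceptional points, deformation of the Fourier integral, space-time regions or interpolation are needed. The kernel bound has algebraic rather than Gaussian tails, which makes no difference to the theorem.

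The individual tools are classical. The block reduction is Kato's \cite[Chapters I and II]{Kato}. It is applied to this symbol in \cite{BHN,MN}, and related block diagonalizations appear in \cite{MZ,Wirth}. Bounding a kernel through derivatives of its rescaled symbol is standard in multiplier theory \cite{BTW}, and Nguyen \cite{Nguyen} uses the Carlson--Beurling inequality for a similar purpose. Our contribution is the arrangement \eqref{eq:key} and the short route from it to the theorem.

For the damped wave equation the error is smaller by a further factor $t^{-1/2}$ \cite{MaNi}. To extend this gain to systems, two more conditions are considered in \cite{MN}.

\smallskip
{\bf Condition C$'$.} {\sl [Reduced strict hyperbolicity]} {\it The eigenvalues of $C|_{\ker B}$ are real and simple.}

\smallskip
{\bf Condition S.} {\sl [Symmetry]} {\it Some invertible symmetric matrix $J$ commutes with $B$ and anticommutes with $A$.}

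\smallskip
Under {\bf C$'$}, the $m$ eigenvalues of $B+zA$ that vanish at $z=0$ are holomorphic there, as are their eigenprojections (see Section \ref{sec:symmetry}). We write them as
\begin{equation}\label{eq:branches}
\mu_j(z)=c_jz-d_jz^2+e_jz^3+O(z^4),\qquad P_j(z)=P_j+zP_j'+O(z^2),
\end{equation}
and define $U^*:=K^**u_0$ by
\begin{equation}\label{eq:Kstar}
\hat K^*(\xi,t):=\sum_je^{-(ic_j\xi+d_j\xi^2)t}\bigl(P_j+i\xi P_j'+ie_jt\xi^3P_j\bigr).
\end{equation}
One more term of Taylor's formula then gives the next result.

\begin{theorem}[Increased decay rate]\label{thm:second}
Assume {\bf A}, {\bf B}, {\bf C$'$} and {\bf D}. For $1\le q\le p\le\infty$ and $t\ge1$,
\begin{equation}\label{eq:second}
\|u-U^*-V\|_{L^p}\lesssim t^{-\frac12(\frac1q-\frac1p)-1}\|u_0\|_{L^q},
\end{equation}
and $U^*$ obeys the same bound as $U$ in \eqref{eq:profiles}. If {\bf S} also holds, then $e_j=0$ whenever $c_j=0$, and $c_1=e_1=0$ when $m=1$.
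\end{theorem}

Theorem 1.2 of \cite{MN} (we refer throughout to the arXiv text) asserts the rate \eqref{eq:second} under {\bf C$'$} and {\bf S} for a profile without the cubic terms. This fails in general when $m\ge2$: Proposition \ref{prop:example} gives a $3\times3$ counterexample.

Section \ref{sec:expansions} puts the symbol in block form, Section \ref{sec:fundamental} derives \eqref{eq:key}, and Section \ref{sec:multipliers} bounds the resulting kernels. Section \ref{sec:symmetry} concerns only the increased rate and is not used for Theorem \ref{thm:main}. The theorems are deduced in Section \ref{sec:proofs}. The Appendix proves the one perturbation lemma that we need.

\subsection*{Notations and Definitions}
We use $\hat f(\xi)=\int e^{-ix\xi}f(x)\,dx$, and $\Fi$ is the inverse transform on tempered distributions. Data may be complex valued, and $|\cdot|$ is the Euclidean norm or the associated operator norm. The constants implied by $\lesssim$ depend only on $A$ and $B$, or on the amplitude under discussion (see Section \ref{sec:fundamental}). An operator is \emph{positive stable} if all its eigenvalues have positive real part. This is an open condition.

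\section{Asymptotic expansions}\label{sec:expansions}

From now on {\bf A}, {\bf B}, {\bf C} and {\bf D} are assumed. We separate waves of different speeds and make no finer decomposition. The tool is the following lemma, proved in the Appendix.

\begin{lemma}\label{lem:blocks}
Let $T(z)$ be a family of operators on a finite-dimensional complex space, holomorphic near $z=0$. There are $X(z)$ and $M(z)$, holomorphic near $0$, such that $X(0)=I$,
\begin{equation}\label{eq:blocks}
T(z)X(z)=X(z)\bigl(T(0)+zM(z)\bigr),
\end{equation}
and $M(z)$ commutes with every eigenprojection $\Pi$ of $T(0)$. If $\Pi$ belongs to a semi-simple eigenvalue, then $M(0)\Pi=\Pi T'(0)\Pi$.
\end{lemma}

\begin{proposition}[Low frequency]\label{prop:low}
Relative to $\mathbb C^n=\bigl(\bigoplus_j\ran P_j\bigr)\oplus\ran B$, one has for small $z$
\[
W(z)^{-1}(B+zA)W(z)=\Bigl(\bigoplus_j\bigl(c_jz-z^2D_j(z)\bigr)\Bigr)\oplus B_*(z),
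\]
where all the families are holomorphic, $W(0)=I$, $D_j(0)=D_j$ and $B_*(0)=B|_{\ran B}$. Each $D_j$ is positive stable.
\end{proposition}

\begin{proof}
Lemma \ref{lem:blocks} conjugates $B+zA$ to $B+zM(z)$, where $M(z)$ commutes with $P$ and $M(0)P=C$. The block on $\ran B$ is $B_*(z)$, and the block on $\ker B$ is $zM(z)|_{\ker B}$. Apply the lemma again to $M(z)|_{\ker B}$, and extend this second conjugation by the identity on $\ran B$. In view of {\bf C}, we obtain the stated form with $D_j(0)=-P_jM'(0)|_{\ran P_j}$.

To identify this operator, write $X=I+zX_1+z^2X_2+\cdots$ for the first conjugation, and $M=M_0+zM_1+\cdots$. The coefficients of $z$ and $z^2$ in \eqref{eq:blocks} are
\[
BX_1+A=X_1B+M_0,\qquad BX_2+AX_1=X_2B+X_1M_0+M_1.
\]
Now $M_0P_j=c_jP_j$, and both $B$ and $S$ annihilate $P_j$ on either side. Also $P_j(A-c_j)P=0$ and $I-P=SB$, so that $P_j(A-c_j)=P_jASB$. Using the second equation and then the first,
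\[
P_jM_1P_j=P_j(A-c_j)X_1P_j=P_jAS\,BX_1P_j=P_jAS(c_j-A)P_j=-P_jASAP_j.
\]
Hence $D_j(0)=D_j$.

For $z=i\xi$ the $j$-th block is $ic_j\xi+\xi^2D_j(i\xi)$, with $c_j$ real. By {\bf D}, the eigenvalues of $D_j(i\xi)$ have real part at least $\theta/(1+\xi^2)$. Letting $\xi\to0$ gives the last claim.
\end{proof}

\begin{proposition}[High frequency]\label{prop:high}
Relative to $\mathbb C^n=\bigoplus_k\ran\Pi_k$, one has for large $|\xi|$
\[
Z(w)^{-1}(B+i\xi A)Z(w)=\bigoplus_k\bigl(i\alpha_k\xi+B_k(w)\bigr),\qquad w=\frac1{i\xi},
\]
where $Z(w)$ and $B_k(w)$ are holomorphic near $0$, $Z(0)=I$ and $B_k(0)=B_k$. Each $B_k$ is positive stable.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:blocks} to $A+wB$, using {\bf A}, and multiply by $i\xi$. By {\bf D}, the eigenvalues of $B_k(w)$ have real part at least $\theta\xi^2/(1+\xi^2)$. Let $\xi\to\infty$.
\end{proof}

\section{Fundamental solution}\label{sec:fundamental}

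By {\bf A} and Duhamel's series in $B$, the fundamental solution $G(\cdot,t)$ of \eqref{eq:system} is a finite matrix-valued measure. We have $u=G*u_0$, $U=K*u_0$ and $V=H*u_0$, where
\[
\hat G=e^{-t(B+i\xi A)},\qquad
\hat K=\sum_je^{-ic_j\xi t}e^{-t\xi^2D_j}P_j,\qquad
\hat H=\sum_ke^{-i\alpha_k\xi t}e^{-tB_k}\Pi_k.
\]

We call a smooth matrix function $a(y,s)$ on $\R\times[0,\infty)$ an \emph{amplitude} if it vanishes for $y$ outside a fixed bounded set and, for some $\delta>0$,
\[
\sup_{y,s}\,e^{\delta s}\bigl|\partial_y^{k}\partial_s^{\ell}a(y,s)\bigr|<\infty\qquad\text{for all }k,\ell\ge0.
\]

\begin{lemma}\label{lem:amplitude}
Let $N(y)$ be smooth and positive stable on an open set $\Omega\subset\R$, and let $\varphi\in C_c^\infty(\Omega)$. Then $\varphi(y)e^{-sN(y)}$ is an amplitude. It remains one after multiplication on either side by smooth matrix functions of $y\in\Omega$.
\end{lemma}

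\begin{proof}
The eigenvalues of $N(y)$ for $y\in\supp\varphi$ form a compact subset of the open right half-plane. Surround it by a rectangle $\Gamma\subset\{\re\lambda\ge\delta\}$ with $\delta>0$, and differentiate under the integral sign in
\[
e^{-sN(y)}=\frac1{2\pi i}\int_\Gamma e^{-s\lambda}\bigl(\lambda-N(y)\bigr)^{-1}d\lambda .
\]
Leibniz's rule takes care of the other factors.
\end{proof}

\begin{proposition}[Exact decomposition]\label{prop:key}
There are amplitudes $a_j$, $b_k$, $g$ such that \eqref{eq:key} holds for all $\xi\ne0$ and $t\ge0$, and
\[
a_j(0,s)=e^{-sD_j}P_j,\qquad b_k(0,s)=e^{-sB_k}\Pi_k.
\]
\end{proposition}

\begin{proof}
Take $\rho>0$ so small that Propositions \ref{prop:low} and \ref{prop:high} apply for $|z|,|w|<\rho$, and that $D_j(z)$, $B_*(z)$, $B_k(w)$ are positive stable there. Let $\chi\in C_c^\infty(-\rho,\rho)$ equal $1$ near $0$. Then $\varphi(y):=1-\chi(y)-\chi(1/y)$ belongs to $C_c^\infty(\R\setminus\{0\})$. Put
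\begin{align*}
a_j(y,s)&:=\chi(y)\,W(iy)\,e^{-sD_j(iy)}P_j\,W(iy)^{-1},\\
b_k(y,s)&:=\chi(y)\,Z(-iy)\,e^{-sB_k(-iy)}\Pi_k\,Z(-iy)^{-1},\\
g(y,s)&:=\chi(y)\,W(iy)\,e^{-sB_*(iy)}(I-P)\,W(iy)^{-1}+\varphi(y)\,e^{-s(B+iyA)}.
\end{align*}
These are amplitudes by Lemma \ref{lem:amplitude}; for the last term, $B+iyA$ is positive stable for $y\ne0$ by {\bf D}. To obtain \eqref{eq:key}, multiply $\hat G$ by $1=\chi(\xi)+\chi(1/\xi)+\varphi(\xi)$ and exponentiate the two block forms.
\end{proof}

\section{Multiplier estimates}\label{sec:multipliers}

Since $(1+x^2)\Fi f=\Fi(f-f'')$, we have
\begin{equation}\label{eq:ibp}
|\Fi f(x)|\le\frac{\|f\|_{L^1}+\|f''\|_{L^1}}{1+x^2}.
\end{equation}
This inequality handles all three kinds of terms in \eqref{eq:key}.

\begin{proposition}\label{prop:kernels}
Let $a$ be an amplitude, with decay rate $\delta$. For $t\ge1$ and $x\in\R$,
\begin{align}
\bigl|\Fi\bigl[a(\xi,t\xi^2)-a(0,t\xi^2)\bigr](x)\bigr|&\lesssim (t+x^2)^{-1},\label{eq:k1}\\
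\bigl|\Fi\bigl[a(1/\xi,t)-a(0,t)\bigr](x)\bigr|&\lesssim e^{-\delta t}(1+x^2)^{-1},\label{eq:k2}\\
\bigl|\Fi\bigl[a(\xi,t)\bigr](x)\bigr|&\lesssim e^{-\delta t}(1+x^2)^{-1}.\label{eq:k3}
\end{align}
\end{proposition}

\begin{proof}
Let $\varepsilon:=t^{-1/2}\le1$. The symbol in \eqref{eq:k1} equals $\varepsilon f_\varepsilon(\xi/\varepsilon)$, where
\[
f_\varepsilon(\eta):=\eta\int_0^1(\partial_ya)(\tau\varepsilon\eta,\eta^2)\,d\tau .
\]
The chain rule gives $|f_\varepsilon|+|f_\varepsilon''|\lesssim(1+|\eta|)^3e^{-\delta\eta^2}$, uniformly in $\varepsilon$. The kernel is $\varepsilon^2(\Fi f_\varepsilon)(\varepsilon x)$, so by \eqref{eq:ibp} its norm is $\lesssim\varepsilon^2/(1+\varepsilon^2x^2)=1/(t+x^2)$.

The symbol in \eqref{eq:k2} has a tail $\partial_ya(0,t)/\xi$, which we remove by setting
\[
f(\xi):=a(1/\xi,t)-a(0,t)-\frac{\partial_ya(0,t)}{\xi-i}.
\]
The subtracted fraction is the Fourier transform of $i\,\partial_ya(0,t)\,e^{-x}\mathbf 1_{x>0}$, which satisfies the required bound. As $a(1/\xi,t)$ vanishes on a fixed neighborhood of $\xi=0$, the function $f$ is smooth on $\R$, and $|f|+|f''|\lesssim e^{-\delta t}$ for $|\xi|\le1$. For $|\xi|\ge1$, Taylor's formula and $|\xi^{-1}-(\xi-i)^{-1}|\le\xi^{-2}$ give $|f|\lesssim e^{-\delta t}\xi^{-2}$, while termwise differentiation gives $|f''|\lesssim e^{-\delta t}|\xi|^{-3}$. Thus \eqref{eq:ibp} yields \eqref{eq:k2}.

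Finally, \eqref{eq:k3} is \eqref{eq:ibp} applied to $a(\cdot,t)$.
\end{proof}

\section{Symmetry}\label{sec:symmetry}

In this section {\bf C$'$} is assumed, so each $\ran P_j$ is a line and $D_j(z)$ is a scalar. Proposition \ref{prop:low} then gives \eqref{eq:branches}, with $\mu_j(z)=c_jz-z^2D_j(z)$ and $P_j(z)=W(z)P_jW(z)^{-1}$. In particular $D_j(z)=d_j-e_jz+O(z^2)$. Near $y=0$ we have $a_j(y,s)=e^{-sD_j(iy)}P_j(iy)$, whence $\partial_ya_j(0,s)=ie^{-sd_j}(P_j'+se_jP_j)$. So \eqref{eq:Kstar} can be written as
\begin{equation}\label{eq:Ktaylor}
\hat K^*=\sum_je^{-ic_j\xi t}\bigl(a_j(0,t\xi^2)+\xi\,\partial_ya_j(0,t\xi^2)\bigr).
\end{equation}

\begin{proposition}\label{prop:refined}
For every amplitude $a$ and $t\ge1$,
\[
\bigl|\Fi\bigl[a(\xi,t\xi^2)-a(0,t\xi^2)-\xi\,\partial_ya(0,t\xi^2)\bigr](x)\bigr|\lesssim t^{-1/2}(t+x^2)^{-1}.
\]
\end{proposition}

\begin{proof}
With $\varepsilon=t^{-1/2}$, the symbol is $\varepsilon^2f_\varepsilon(\xi/\varepsilon)$, where now
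\[
f_\varepsilon(\eta):=\eta^2\int_0^1(1-\tau)(\partial_y^2a)(\tau\varepsilon\eta,\eta^2)\,d\tau .
\]
Here $|f_\varepsilon|+|f_\varepsilon''|\lesssim(1+|\eta|)^4e^{-\delta\eta^2}$, and \eqref{eq:ibp} applies as before.
\end{proof}

\begin{lemma}\label{lem:symmetry}
Under {\bf S}, for each $j$ there is $j'$ with $c_{j'}=-c_j$ and $e_{j'}=-e_j$.
\end{lemma}

\begin{proof}
Since $J^{-1}(B+zA)J=B-zA$, the number $\mu_j(-z)$ is one of the small eigenvalues of $B+zA$. The product $\prod_\ell(\mu_j(-z)-\mu_\ell(z))$ therefore vanishes near $0$. Its factors are holomorphic, so one of them vanishes identically.
\end{proof}

The reflection thus exchanges the branches of speeds $c_j$ and $-c_j$, and fixes a branch only if its speed is zero. The conclusion of \cite[Corollary 5.3]{MN}, that all $e_j$ vanish, does not follow, as the next example shows. The kernel used there to prove the increased rate has the form \eqref{eq:Ksharp}.

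\begin{proposition}\label{prop:example}
The matrices
\[
A=\begin{pmatrix}0&1&0\\1&0&1\\0&1&0\end{pmatrix},\qquad B=\diag(0,0,1),\qquad J=\diag(1,-1,1)
\]
satisfy {\bf A}, {\bf B}, {\bf C$'$}, {\bf D} and {\bf S}. Let $Q_j$ be any constant matrices, and let
\begin{equation}\label{eq:Ksharp}
\hat K^\sharp:=\sum_je^{-(ic_j\xi+d_j\xi^2)t}(P_j+i\xi Q_j).
\end{equation}
Then the norm on $L^2$ of $u_0\mapsto u-K^\sharp*u_0-V$ is not $o(t^{-1/2})$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Conditions {\bf A}, {\bf B}, {\bf C$'$} and {\bf S} are immediate, with speeds $c_\pm=\pm1$. For real symmetric $A$ and $B$ with $B\ge0$, Condition {\bf D} holds if $\ker B$ contains no eigenvector of $A$ \cite[Theorem 1.1]{SK}. That is the case here, because $A$ maps $(v_1,v_2,0)$ to $(v_2,v_1,v_2)$.

The characteristic equation of $B+zA$ is $\mu^2(1-\mu)=z^2(1-2\mu)$. Inserting \eqref{eq:branches} and comparing the coefficients of $z^3$ and $z^4$, we find $d_\pm=1/2$ and $e_\pm=\mp3/8$.

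Fix $\eta\ne0$ and take $\xi=\eta/\sqrt t$. By \eqref{eq:key} and \eqref{eq:Ktaylor}, $\hat G-\hat K^*-\hat H=O(t^{-1})$ at this frequency. Hence
\[
\sqrt t\,(\hat G-\hat K^\sharp-\hat H)
=i\eta e^{-\eta^2/2}\sum_\pm e^{\mp i\eta\sqrt t}\bigl(P_\pm'-Q_\pm+e_\pm\eta^2P_\pm\bigr)+O(t^{-1/2}).
\]
By Plancherel's theorem, the operator norm is $\sup_\xi|\hat G-\hat K^\sharp-\hat H|$. If it were $o(t^{-1/2})$, the last sum would tend to zero. Being periodic in $\sqrt t$, the sum would vanish identically. Then $P_+'-Q_++e_+\eta^2P_+=0$ for every $\eta\ne0$, which contradicts $e_+\ne0$.
\end{proof}

The choice $Q_j=0$ shows that the exponent in \eqref{eq:main} cannot be improved for $p=q=2$, even under {\bf C$'$} and {\bf S}.

\section{Proof of main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $R:=G-K-H$, so that $u-U-V=R*u_0$. By Proposition \ref{prop:key},
\begin{align*}
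\hat R={}&\sum_je^{-ic_j\xi t}\bigl[a_j(\xi,t\xi^2)-a_j(0,t\xi^2)\bigr]\\
&+\sum_ke^{-i\alpha_k\xi t}\bigl[b_k(1/\xi,t)-b_k(0,t)\bigr]+g(\xi,t).
\end{align*}
The exponential factors are translations in $x$. With $\delta$ a common decay rate of the amplitudes, Proposition \ref{prop:kernels} gives
\begin{equation}\label{eq:pointwise}
|R(x,t)|\lesssim\sum_j\frac1{t+(x-c_jt)^2}+\sum_k\frac{e^{-\delta t}}{1+(x-\alpha_kt)^2}+\frac{e^{-\delta t}}{1+x^2}.
\end{equation}
Consequently $\|R(\cdot,t)\|_{L^r}\lesssim t^{-\frac12(1-\frac1r)-\frac12}$ for $1\le r\le\infty$ and $t\ge1$. Choose $r$ with $1-\frac1r=\frac1q-\frac1p$. Young's inequality $\|R*u_0\|_{L^p}\le\|R\|_{L^r}\|u_0\|_{L^q}$ proves \eqref{eq:main}.

Next, $K(x,t)=\sum_jt^{-1/2}\phi_j\bigl((x-c_jt)/\sqrt t\bigr)$, where $\hat\phi_j(\eta)=a_j(0,\eta^2)$ is a Schwartz function. So $\|K\|_{L^r}\lesssim t^{-\frac12(1-\frac1r)}$, and Young's inequality bounds $U$. The bound on $V$ follows from $V(x,t)=\sum_kb_k(0,t)u_0(x-\alpha_kt)$.
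\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
Repeat the argument with $K^*$ in place of $K$. By \eqref{eq:Ktaylor} and Proposition \ref{prop:refined}, the first sum in \eqref{eq:pointwise} gains a factor $t^{-1/2}$, and \eqref{eq:second} follows. The bound on $U^*$ comes from \eqref{eq:main}, \eqref{eq:profiles}, \eqref{eq:second} and the triangle inequality. Finally, if {\bf S} holds and either $c_j=0$ or $m=1$, then $j'=j$ in Lemma \ref{lem:symmetry}, so $c_j=e_j=0$.
\end{proof}

\section*{Appendix}

\subsection*{Comparison of notations}
In \cite{MN}, equation \eqref{eq:V} is written in a basis that diagonalizes $A$, and our $P$, $S$, $P_j$ are called $P_0^{(0)}$, $S_0^{(0)}$, $P_j^{(0)}$. The diffusion matrix on $\ran P_j$ appears there as $P_jD$, where
\[
D=-\bigl(P^{(1)}BP^{(1)}+PAP^{(1)}+P^{(1)}AP\bigr),\qquad P^{(1)}=-PAS-SAP.
\]
From $BP=PB=0$ and $SBS=S$ we get $D=PASAP+CAS+SAC$. Since $SP_j=P_jS=0$, it follows that $P_jDP_j=P_jASAP_j$, in agreement with \eqref{eq:U}.

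\subsection*{The perturbation lemma}
The construction is the usual one for intertwining nearby projections \cite{Kato}.

\begin{proof}[Proof of Lemma \ref{lem:blocks}]
Around each eigenvalue $\mu$ of $T(0)$ fix a small circle $\Gamma_\mu$. For small $z$, the Riesz projections
\[
\Pi_\mu(z):=\frac1{2\pi i}\int_{\Gamma_\mu}\bigl(\lambda-T(z)\bigr)^{-1}d\lambda
\]
are holomorphic, commute with $T(z)$, and satisfy $\Pi_\mu(z)\Pi_\nu(z)=0$ for $\mu\ne\nu$. Put $X(z):=\sum_\mu\Pi_\mu(z)\Pi_\mu(0)$. Then $X(0)=I$ and $\Pi_\mu(z)X(z)=X(z)\Pi_\mu(0)$. Hence $X(z)^{-1}T(z)X(z)$ is holomorphic near $0$, commutes with each $\Pi_\mu(0)$, and equals $T(0)$ at $z=0$. We write it as $T(0)+zM(z)$, which gives \eqref{eq:blocks}. Differentiating at $0$,
\[
M(0)=T'(0)+T(0)X'(0)-X'(0)T(0).
\]
If $\mu$ is semi-simple and $\Pi=\Pi_\mu(0)$, then $\Pi T(0)=T(0)\Pi=\mu\Pi$. Multiplying by $\Pi$ on both sides cancels the last two terms, and so $M(0)\Pi=\Pi M(0)\Pi=\Pi T'(0)\Pi$.
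\end{proof}

\end{document}
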